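\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\gl}{\lambda}
\newcommand{\gd}{\delta}
\newcommand{\gb}{\beta}
\newcommand{\gs}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\varGamma}
\newcommand{\rr}{\mathbb R}
\newcommand{\cin}{C^\infty}
\newcommand{\D}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Oscillatory integral operators]{Exact $L^2$ asymptotics for
oscillatory integral operators with $\cin$ phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
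\keywords{Oscillatory integral operators, Newton polygon, sharp constants, flat functions.}
\maketitle

\section{Introduction}

Let $S(x,y)$ be a real $\cin$ function near the origin of $\rr^2$, let $\chi$ be a
$\cin$ cut-off with small support, and put
\[
T_\gl f(x)=\int_{-\infty}^\infty e^{i\gl S(x,y)}\chi(x,y)f(y)\,dy .
\]
This paper determines the leading term of the norm of $T_\gl$ on $L^2(\rr)$ as $\gl\to+\infty$.

Terms of $S$ that depend on one variable do not affect the norm. So we assume that $S$
vanishes on the axes, and we write $F=S''_{xy}$. The \emph{Newton polygon} $\GG$ is the
convex hull of the quadrants $\gb+\rr_+^2$ over all $\gb$ with $\D^\gb S(0,0)\ne0$.
We assume that $\GG$ is not empty. Let $(d,d)$ be the point where the diagonal meets its
boundary. Then $\gd=1/d$ is the \emph{Newton decay rate}.

The order of magnitude of $\|T_\gl\|$ has a long history. The estimate
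\begin{equation}\label{known}
\|T_\gl\|\le C\gl^{-\gd/2}
\end{equation}
is due to H\"ormander \cite{Hor} for $d=1$. Phong and Stein \cite{PS} proved it for all
real-analytic phases, together with the reverse inequality when $\chi(0,0)\ne0$. For $\cin$
phases, the work of Seeger \cite{See1}, \cite{See2} gives \eqref{known} up to a factor $\gl^\eps$.
Rychkov \cite{R} removed this loss, except for a power of $\log\gl$ when $F$ is
\emph{completely degenerate}. This means that the Taylor series of $F$ is
$U(x,y)(y-f(x))^N$ with $N\ge2$, $U(0,0)\ne0$, $f(0)=0$ and $f'(0)\ne0$. Finally,
Greenblatt \cite{G1} proved \eqref{known} for every $\cin$ phase and every $\chi$ with
sufficiently small support. Later work includes the $L^p$ theorem of Xiao \cite{X} and the
global theorems of Kang and Kim \cite{KK1}, \cite{KK2} for polynomial phases.

All these results leave the constant undetermined. We ask whether
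\[
\cN(\gl)=\gl^{\gd/2}\|T_\gl\|
\]
has a limit, and what the limit is. For $d=1$ the usual symbol calculus gives the limit
$(2\pi)^{1/2}\sup|\chi||F|^{-1/2}$, so we assume $d>1$. For a quasi-homogeneous polynomial
phase, scaling relates the question to an operator on the whole line, as Phong and Stein
observed in the homogeneous case \cite{PSm}. We know of no general result, even for
analytic phases. (For scalar integrals see Greenblatt \cite{G2}.)

To state the answer, we attach a number $L(e)$ to each edge $e$ of $\GG$ that contains $(d,d)$.
There are two such edges if $(d,d)$ is a vertex, and one otherwise. For a kernel $H$ on $\rr^2$,
let $\|H\|$ be the supremum of the $L^2$ operator norms of its restrictions to bounded rectangles.
For a compact edge $e$, let $S_e$ be the sum of the Taylor terms of $S$ that lie on $e$.

\smallskip
(I) \emph{The edge $e$ is compact, and $\D_x\D_yS_e$ is not of the form $c(y-\gamma_0x)^N$.} We put
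\[
L(e)=|\chi(0,0)|\,\|e^{iS_e(x,y)}\|.
\]

(II) \emph{The edge $e$ is compact, and $\D_x\D_yS_e=c(y-\gamma_0x)^N$.} Here $c\gamma_0\neq0$,
$N\ge1$ and $d=(N+2)/2$. The equation $\D_y^{N-1}F=0$ defines a smooth curve $y=\gamma(x)$ with
$\gamma'(0)=\gamma_0$. Put $F_j(x)=\D_y^jF(x,\gamma(x))/j!$, so that $F_{N-1}=0$ and $F_N(0)=c$.
For a real polynomial $p$ of degree $N$ define
\[
A(p)=\sup\Bigl\{\Bigl|\int_{-\infty}^\infty e^{i\phi(u)}\,du\Bigr| :\ \phi\text{ real},\ \phi''=p\Bigr\}.
\]
If $F_0,\dots,F_{N-1}$ all vanish near $0$, we put
\begin{equation}\label{IIa}
L(e)=A(u^N)\,\sup_x\,|\chi(x,\gamma(x))|\,|\gamma'(x)|^{-\frac N{2N+4}}|F_N(x)|^{-\frac1{N+2}}.
\end{equation}
Suppose instead that one of them is not flat, i.e.\ has a nonzero Taylor series at $0$.
Let $c_jx^{m_j}$ be the leading term of $F_j$, with $m_j=\infty$ if $F_j$ is flat, and let
$\theta=\min_{j<N}m_j/(N-j)$. We put
\begin{equation}\label{IIb}
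L(e)=\frac{|\chi(0,0)|}{|\gamma_0|^{1/2}}\sup_{s\in\rr}A\Bigl(\frac{P_s}{\gamma_0}\Bigr),\qquad
P_s(u)=cu^N+\sum_{\substack{j<N\\ m_j=\theta(N-j)}}c_js^{m_j}u^j .
\end{equation}

(III) \emph{The edge $e$ is unbounded}, say horizontal; the vertical case is symmetric.
Then $d$ is an integer, and we put
\begin{equation}\label{III}
L(e)=\sup_{y_0,E}\bigl\|\one_E(x)\,\chi(x,y_0)\exp\bigl(iu^d\,\D_y^dS(x,y_0)/d!\bigr)\bigr\|.
\end{equation}
The kernel is a function of $(x,u)$, and $E$ runs over the level sets of the map
$x\mapsto(\D_yS,\dots,\D_y^{d-1}S)(x,y_0)$.

\smallskip
We call $S$ \emph{exceptional} in two situations. In both, the Taylor series of $F$ has a factor
that the function $F$ does not have.

(E1) In case (II), the functions $F_0,\dots,F_{N-1}$ are flat but do not all vanish near $0$.
For $N\ge2$, their flatness is equivalent to complete degeneracy.

(E2) The point $(d,d)$ is the endpoint of the horizontal edge, but $F$ is not divisible by
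$y^{d-1}$ near the origin; or the same holds with $x$ and $y$ interchanged.

A real-analytic phase is never exceptional.

\begin{Th}\label{main}
Let $d>1$, and let $S$ be a $\cin$ phase that is not exceptional. There is a neighborhood $V$
of the origin such that for every $\chi\in C_0^\infty(V)$
\[
\lim_{\gl\to\infty}\gl^{\gd/2}\|T_\gl\|=\max_{e\ni(d,d)}L(e)<\infty .
\]
If $(d,d)$ is an interior point of an edge $e$ of type \textup{(I)}, then $e^{iS_e}$ is the kernel
of a compact operator. In this case the $n$th singular values of $\gl^{\gd/2}T_\gl$ and of
$\chi(0,0)e^{iS_e}$ differ by $O(\gl^{-c})$ for some $c>0$, uniformly in $n$.
\end{Th}

Neither exception can be dropped. In particular, the completely degenerate case, which turned
out to be harmless for \eqref{known}, is a true obstruction here for every $N$.

\begin{Th}\label{counter}
Assume that either\\
\textup{(a)} $F$ is completely degenerate, or\\
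\textup{(b)} $S=x^ky^k$ with $k\ge3$.\\
Then there is a $\cin$ phase with the same Taylor series as $S$ for which every neighborhood
of the origin supports a cut-off $\chi$ such that $\gl^{\gd/2}\|T_\gl\|$ has no limit.
\end{Th}

Here are two examples. For a two-sided fold ($N=1$), formula \eqref{IIa} reads
\[
\lim_{\gl\to\infty}\gl^{1/3}\|T_\gl\|=2^{4/3}\pi\,\max_{\rr}|\mathrm{Ai}|\,
\sup_{F=0}\,|\chi|\,|F_xF_y|^{-1/6}.
\]
For $S=xy^2+ye^{-1/x^2}$, all the sets $E$ in \eqref{III} have measure zero, and so
$\|T_\gl\|=o(\gl^{-1/4})$, although $\gd=1/2$. Thus the reverse of \eqref{known}, which is stated
in \cite{R} for all smooth phases with $\chi(0,0)\ne0$, can fail when $(d,d)$ is interior to an
unbounded edge. Theorem \ref{main} tells exactly when this happens. Flat terms are known to have
a similar effect on scalar integrals \cite{G2}, \cite{KN}.

The proofs are organized as follows. Call a point \emph{essential} if it is the center of a
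rectangle of area nearly $\gl^{-\gd}$ on which the kernel effectively does not oscillate.
In Section 2 we show that the other points contribute a smaller power of $\gl$. This needs only
estimates with a loss of $\gl^\eps$, which we prove by the method of Phong, Stein and Sturm
\cite{PSS} for polynomial phases.

The essential points can be arranged in four ways, and each has its own model operator.
They may cluster at the origin, where the model is compact (Section 3). They may follow the curve
$y=\gamma(x)$, where the models are convolutions (Section 4). They may follow a curve infinitely
tangent to an axis, where the operator splits asymptotically into a direct sum (Section 5).
When $(d,d)$ is a vertex, they lie under a hyperbola, whose two ends we decouple (Section 6).

In Section 7 we prove Theorem \ref{counter}. We show that certain model phases never maximize
the relevant one-dimensional integral. A generic flat perturbation then makes the operator
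alternate between these models and better ones.

\emph{Remark.} We do not decide which Taylor series as in (E2), other than those in
Theorem \ref{counter}(b), admit a phase without a limit.

\section{Estimates away from the essential points}

We work in a square $Q=[-\rho,\rho]^2$, where $\rho<1/2$ is small depending on $S$, and $V$ is
its interior. Sets on which $S$ is evaluated are tacitly intersected with $Q$. We write
$K=e^{i\gl S}\chi$ and always take $\gl$ large. The constants in $\lesssim$, $\approx$ and $O$
do not depend on $\gl$. They may depend on a small parameter $\eta>0$, but the constants in
exponents such as $\gl^{C\eta}$ do not. A kernel is \emph{negligible} if its norm is
$O(\gl^{-\gd/2-c})$ for some $c>0$.

The following standard facts will be used constantly.

The norm of a kernel does not increase under multiplication by $g(x)h(y)$ with $|g|,|h|\le1$.
In particular it does not increase under restriction to a product set. By Fourier inversion,
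multiplication by a fixed $C_0^\infty$ function increases it at most by a constant factor.

A kernel bounded by $1$ and supported in $E$ has norm at most $|E|^{1/2}$. By Schur's test, the
norm is also at most $(ab)^{1/2}$ if the horizontal sections of $E$ have measure at most $a$ and
the vertical ones at most $b$. We call these the \emph{size estimates}.

Van der Corput's lemma \cite[Ch.~VIII]{St} says that if $|\phi^{(k)}|\ge\mu$ on an interval $I$,
and $\phi'$ is monotonic when $k=1$, then
\[
\Bigl|\int_Ie^{i\phi}\psi\Bigr|\le C_k\mu^{-1/k}\Bigl(\sup_I|\psi|+\int_I|\psi'|\Bigr).
\]

Let $B=\{\gb:\gb_1,\gb_2\ge1,\ |\gb|\le M\}$, where $M$ is fixed and large depending on $\GG$.
A pair $(a,b)\in(0,1]^2$ is \emph{admissible} for $S$ at $z\in Q$ if
\[
\gl\,|\D^\gb S(z)|\,a^{\gb_1}b^{\gb_2}\le1\qquad\text{for all }\gb\in B.
\]
The point $z$ is \emph{essential} if some admissible pair has $ab>\gl^{-\gd-\eta}$.
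A set depending on $\gl$ is \emph{simple} if it is a Boolean combination of a bounded number of
polynomial inequalities of bounded degree.

\begin{Lem}\label{away}
Let $0<\eta<1$. If a simple set $D$ contains no essential points, then
$\|\one_De^{i\gl S}\|\lesssim\gl^{-\gd/2-\eta/4}$. In particular $\one_DK$ is negligible.
The constant depends on $D$ only through the bounds in the definition of a simple set.
\end{Lem}

This is an estimate of the same strength as Seeger's. The proof adapts ideas from \cite{PSS}
and \cite{CCW}.

\begin{proof}
Cut $Q$ into $O(\gl^{\eta/5})$ squares of side $\approx\gl^{-\eta/10}$. On each square choose a
Taylor polynomial $P$ of $S$, of degree depending only on $\eta$ and $M$, such that
$|\D^\gb(S-P)|\le\gl^{-2}$ for $|\gb|\le M$. Replacing $S$ by $P$ changes the kernel by
$O(\gl^{-1})$. If $(a,b)$ is admissible for $P$, then $(a/2,b)$ is admissible for $S$. Hence at
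points of $D$ all pairs admissible for $P$ satisfy $ab\le\kappa:=2\gl^{-\gd-\eta}$. It suffices
to prove the bound $(\log\gl)^C\kappa^{1/2}$ on each square.

For $\gb\in B$ let $\mu_\gb$ be the least number of the form $2^j/\gl$, $j\ge0$, that is at least
$|\D^\gb P(z)|$. The part of $D$ in our square splits into $O((\log\gl)^C)$ simple sets $E$ on
which all the $\mu_\gb$ are constant. Fix one of them. Let $a$ be the minimum of $1$ and the
ratios $\mu_\gb/\mu_{\gb+(1,0)}$, both indices being in $B$. Define $b$ in the same way with
$(0,1)$. With $\mu=\mu_{(1,1)}$ we get
\begin{equation}\label{chain}
\mu_\gb\,a^{\gb_1-1}b^{\gb_2-1}\le\mu,\qquad\gb\in B.
\end{equation}
If $a=\mu_\gb/\mu_{\gb+(1,0)}<1$, then $|\D^\gb P|\le\mu_\gb$ and
$|\D_x\D^\gb P|>\mu_{\gb+(1,0)}/2$ on $E$. The sections of $E$ have boundedly many components,
so the horizontal sections have measure $O(a)$. This is trivially true if $a=1$. Likewise the
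vertical sections have measure $O(b)$.

If $\gl\mu ab\le1$, then $(a,b)$ is admissible on $E$ by \eqref{chain}. The size estimate gives
$\|\one_Ee^{i\gl P}\|\lesssim\kappa^{1/2}$.

If $\gl\mu ab>1$, then $(1/(\gl\mu b),b)$ is admissible by \eqref{chain}, so that
$(\gl\mu)^{-1}\le\kappa$. Also $|P''_{xy}|>\mu/2$ on $E$. Let $E_i$ be the set of points of $E$
that lie in the $i$th component of their horizontal section. There are boundedly many $E_i$,
and they are simple by the Tarski--Seidenberg theorem. If $(x,y)$ and $(x',y)$ are in $E_i$,
then so is the segment between them, and hence
\[
|\D_y(P(x,y)-P(x',y))|\ge\mu|x-x'|/2.
\]
For fixed $x,x'$, these $y$ form boundedly many intervals on which the derivative is monotonic.
So if $T$ has the kernel $\one_{E_i}e^{i\gl P}$, the kernel of $TT^*$ is
$O(\min(1,(\gl\mu|x-x'|)^{-1}))$. Schur's test gives
$\|T\|^2\lesssim(\gl\mu)^{-1}\log\gl\le\kappa\log\gl$.
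\end{proof}

\section{Asymptotics near the origin}

In this section and the next, $(d,d)$ is an interior point of a compact edge $e$. Let
$w\cdot\gb=1$ be the equation of $e$, so that $w_1,w_2>0$ and $w_1+w_2=\gd$. The endpoints
$(k,l)$ and $(k',l')$ of $e$ satisfy $k<l$ and $k'>l'$. We may assume that the two
corresponding derivatives of $S$ do not vanish on $Q$.

\begin{Lem}\label{edge}
At an essential point, $|\D^\gb S|\le\gl^{w\cdot\gb-1+C\eta}$ for all $\gb\in B$.
\end{Lem}

\begin{proof}
Write an admissible pair with $ab>\gl^{-\gd-\eta}$ as $a=\gl^{s-w_1}$, $b=\gl^{t-w_2}$.
Then $s+t>-\eta$, $ks+lt\le\eta$ and $k's+l't\le\eta$. The first two inequalities give
$t\le C\eta$, and the first and third give $s\le C\eta$. So $|s|,|t|\le C\eta$, and the lemma
follows from admissibility.
\end{proof}

Now let $e$ be of type (I). We claim that for each $z_0=(x_0,y_0)\ne0$ there is $\gb\in B$ with
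$w\cdot\gb<1$ and $\D^\gb S_e(z_0)\neq0$. Put $G=\D_x\D_yS_e$. The polynomial $G(z_0+z)-G(z)$
contains only monomials of smaller weight than $G$, and their coefficients are multiples of these
derivatives. If they all vanish, then $G$ is periodic, and so it is a polynomial in $y_0x-x_0y$.
Since $G$ is quasi-homogeneous and is not a monomial, $x_0y_0\ne0$. The part of $G$ of highest
degree $N$ then contains both $x^N$ and $y^N$. Hence $w_1=w_2$ and $G=c(y-\gamma_0x)^N$, which is
excluded.

Write $z=(r^{w_1}x_0,r^{w_2}y_0)$ with $|x_0|^{1/w_1}+|y_0|^{1/w_2}=1$. As $r\to0$,
\[
\D^\gb S(z)=r^{1-w\cdot\gb}\bigl(\D^\gb S_e(z_0)+o(1)\bigr)
\]
uniformly in $z_0$. By the claim and compactness, if $\rho$ is small, then for each $z\in Q$
we have $|\D^\gb S(z)|\gtrsim r^{1-w\cdot\gb}$ for some $\gb\in B$ with $w\cdot\gb<1$.
Lemma \ref{edge} now puts all essential points in the rectangle
\[
R=\{|x|\le\gl^{-w_1+C\eta},\ |y|\le\gl^{-w_2+C\eta}\}.
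\]
The same is true for the phase $S_e$. On $R$ we have
$\gl|S-S_e|+|\chi-\chi(0,0)|\lesssim\gl^{-c_0+C\eta}$, where $c_0>0$ does not depend on $\eta$.
Fix $\eta$ small. By the size estimate on $R$ and Lemma \ref{away} off $R$, the kernels
\begin{equation}\label{twoneg}
K-\chi(0,0)\one_Qe^{i\gl S_e}\qquad\text{and}\qquad\one_{Q\setminus R}\,e^{i\gl S_e}
\end{equation}
are negligible.

Unitary dilations in $x$ and in $y$ turn $\gl^{\gd/2}\one_Qe^{i\gl S_e}$ into the restriction
$H_\gl$ of $e^{iS_e}$ to the rectangle $|x|\le\rho\gl^{w_1}$, $|y|\le\rho\gl^{w_2}$. The difference
$H_\gl-H_{\gl/2}$ is obtained from the rescaled second kernel in \eqref{twoneg} by restriction to
two product sets. So its norm is $O(\gl^{-c})$. Summing over $2\gl,4\gl,\dots$, we see that
$e^{iS_e}$ defines a compact operator and that $\|e^{iS_e}-H_\gl\|\lesssim\gl^{-c}$. Thus, after
these dilations, $\gl^{\gd/2}T_\gl$ is within $O(\gl^{-c})$ of $\chi(0,0)e^{iS_e}$ in norm.
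This proves both assertions of Theorem \ref{main} in the present case.

\section{Asymptotics near a curve}

Let $e$ be of type (II). Put $n=N+2$, so that $\gd/2=1/n$ and $w=(1/n,1/n)$. Taking $\gamma(x)$ as
a new variable in place of $x$ preserves the norm, if $\chi$ is replaced by
$\chi|\gamma'|^{-1/2}$. It replaces $F_j$ by $F_j/\gamma'$, and it leaves \eqref{IIa} and
\eqref{IIb} unchanged. So we assume that $\gamma(x)=x$ and that $|F_N|\approx1$.

For $p=\sum_{j\le N}a_ju^j$ put $\omega(p)=\max_{j<N}|a_j|^{1/(N-j)}$. A change of variable gives
$A(t^2p(t\,\cdot))=A(p)/t$ for $t>0$.

\begin{Lem}\label{A}
The function $A$ is finite and continuous on real polynomials of degree $N$, and the supremum
in its definition is attained. If $|a_N|\approx1$ and $a_{N-1}=0$, then
$A(p)\lesssim(1+\omega(p))^{-1/(N+1)}$.
\end{Lem}

\begin{proof}
Let $|a_N|\approx1$ and $\omega=\omega(p)$. We have $|p(u)|\gtrsim|u|^N$ for $|u|\ge C\omega$.
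So for $R>C\omega$ the integral of $e^{i\phi}$ over $|u|>R$ is $O(R^{-N/2})$, uniformly in the
linear term of $\phi$. This and the Riemann--Lebesgue lemma give the first assertion.

Let $a_{N-1}=0$ and $\omega\ge1$. The polynomials $q(v)=\omega^{-N}p(\omega v)$ lie in a compact
family, none of whose members has a zero of order $N$. Hence $\max_{j<N}|q^{(j)}|\gtrsim1$ on
$\rr$. Split $\rr$ into boundedly many intervals on each of which one of these derivatives is the
largest. Van der Corput's lemma gives
$A(p)=\omega A(\omega^nq)\lesssim\omega^{1-n/(N+1)}=\omega^{-1/(N+1)}$.
\end{proof}

Put
\[
p_x(u)=\sum_{j\le N}F_j(x)u^j,\qquad p_{x,\gl}(u)=\gl^{N/n}p_x(\gl^{-1/n}u),\qquad
\omega(x)=\omega(p_x).
\]
Then $\gl^{1/n}A(\gl p_x)=A(p_{x,\gl})$ and $\omega(p_{x,\gl})=\gl^{1/n}\omega(x)$.

\begin{Prop}\label{curve}
Assume that for some $\gs\in(0,1]$, all small $r$ and all $j<N$,
\begin{equation}\label{slow}
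|F_j(x)-F_j(x')|\lesssim r^{N-j+\gs}\quad\text{whenever}\quad\omega(x)\le r,\ |x-x'|\le r .
\end{equation}
Then $\cN(\gl)=\sup_x|\chi(x,x)|A(p_{x,\gl})+O(\gl^{-c})$ for some $c>0$.
\end{Prop}

\begin{proof}
By Lemma \ref{edge}, $|\D_y^jF|\le\gl^{(j-N)/n+C\eta}$ for $j<N$ at an essential point $(x,y)$.
The case $j=N-1$ bounds $|y-x|$, and Taylor's formula in $y$ then bounds the $F_j(x)$. We get
\[
|y-x|\le r,\qquad\omega(x)\le r,\qquad\text{where }r=\gl^{-1/n+C_1\eta}
\]
and $C_1>0$. Put $\ell=\gl^{-1/n+3C_1\eta}$. Both $r^2/\ell$ and $(\gl r^N)^{-1/2}$ are
$O(\gl^{-1/n-c})$.

Let $K_0$ be the restriction of $K$ to $|y-x|\le r$. By Lemma \ref{away}, $K-K_0$ is negligible.
If the intervals $I$ of length $\ell$ partition $\rr$, then $\sum_I\one_{I\times I}K_0$ has norm
$\sup_I\|\one_{I\times I}K_0\|$. The average of this kernel over all translates of the partition
is $(1-|y-x|/\ell)_+K_0$, which differs from $K_0$ by $O(r^2/\ell)$ in norm. Therefore
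\begin{equation}\label{loc}
\|T_\gl\|=\sup_{|I|=\ell}\|\one_{I\times I}K\|+O(\gl^{-1/n-c}).
\end{equation}

Only squares that meet $\supp\chi$ matter, and these lie in $Q$. If $\omega>r$ on $I$, then
$\one_{I\times I}K$ is negligible by Lemma \ref{away}. Otherwise take any $x_0\in I$ with
$\omega(x_0)\le r$, and let $\Phi''=p_{x_0}$. By \eqref{slow}, with $\ell$ in place of $r$, we have
$F=p_{x_0}(y-x)+O(\ell^{N+\gs})$ on $I\times I$. So on this square
\[
S(x,y)=-\Phi(y-x)+g(x)+h(y)+O(\ell^{n+\gs}).
\]
For small $\eta$, the size estimate gives
\[
\|\one_{I\times I}K\|=|\chi(x_0,x_0)|\,\|\one_{I\times I}e^{-i\gl\Phi(y-x)}\|+O(\gl^{-1/n-c}).
\]
By Plancherel's theorem, the norm on the right is at most $A(\gl p_{x_0})$. Testing on
$e^{i\xi y}\one_I(y)$ shows that it is at least
\begin{equation}\label{fejer}
\sup_\xi\Bigl|\int(1-|u|/\ell)_+\,e^{i(\xi u-\gl\Phi(u))}\,du\Bigr|.
\end{equation}
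Replacing the weight by $1$ changes this integral by $O(r^2/\ell)$ on $|u|\le Cr$. On $|u|>Cr$
the change is $O((\gl r^N)^{-1/2})$, by van der Corput's lemma. So the norm equals
$A(\gl p_{x_0})+O(\gl^{-1/n-c})$.

Finally, Lemma \ref{A} gives $A(p_{x,\gl})=O(\gl^{-c})$ when $\omega(x)>r$. The proposition now
follows from \eqref{loc}.
\end{proof}

If $F_0,\dots,F_{N-1}$ vanish on $[-\rho,\rho]$, then \eqref{slow} is trivial and
$p_{x,\gl}=F_N(x)u^N$. We obtain the limit \eqref{IIa}.

Suppose that one of them is not flat. Since $F(x,x+u)=F_N(0)u^N+O((|x|+|u|)^{N+1})$, we have
$1<\theta<\infty$. For small $\rho$,
\[
\omega(x)\approx|x|^\theta,\qquad|F_j'(x)|\lesssim|x|^{\theta(N-j)-1}\quad(j<N).
\]
The points in \eqref{slow} therefore satisfy $|x|,|x'|\lesssim r^{1/\theta}$, and \eqref{slow} holds
with $\gs=1-1/\theta$. Put $x=s\gl^{-1/(n\theta)}$. Then $p_{x,\gl}\to P_s$ locally uniformly in $s$,
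and $\omega(p_{x,\gl})\approx|s|^\theta$. By Lemma \ref{A}, the supremum in
Proposition \ref{curve} converges to \eqref{IIb}.

\section{Asymptotics near a coordinate axis}

Suppose that $(d,d)$ lies on the horizontal edge $e$, and write $l=d\ge2$. We begin with the lower
bound. Fix $y_0$ and $E$ as in \eqref{III}, and put $y=y_0+\gl^{-1/l}u$. For $x\in E$, the Taylor
coefficients of $S(x,\cdot)$ at $y_0$ of orders $1,\dots,l-1$ do not depend on $x$. So after
removing unimodular factors that depend on one variable, $K$ converges uniformly on
$E\times\{|u|\le R\}$ to the kernel $H$ in \eqref{III}. Thus
\begin{equation}\label{core}
\gl^{1/(2l)}\bigl\|\one_{E\times\{|y-y_0|\le R\gl^{-1/l}\}}K\bigr\|\longrightarrow
\|\one_{\{|u|\le R\}}H\|,
\end{equation}
and consequently
\begin{equation}\label{lower}
\liminf\cN(\gl)\ge L(e).
\end{equation}

For the rest of this section, $(d,d)$ is an interior point of $e$. The endpoint of $e$ is then
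$(k,l)$ with $k<l$. Put $\Delta=\{|y|\le|x|^k\}$. The functions $\D_y^jS(x,0)$, $j<l$, are flat.
So for small $\rho$, Taylor's formula gives
\begin{equation}\label{twoder}
|\D_x\D_y^lS|\approx|x|^{k-1}\ \text{ on }\Delta,\qquad
|\D_x^k\D_yS|\approx|y|^{l-1}\ \text{ off }\Delta,
\end{equation}
and $|\D_x^k\D_y^lS|\approx1$ on $Q$.

We first discard the complement of $\Delta$. Let $(a,b)$ be admissible at a point
$(x,y)\notin\Delta$, with $ab>\gl^{-1/l-\eta}$. From $\gl a^kb^l\lesssim1$ we get
$a\ge\gl^{-C\eta}$. Then $\gl|y|^{l-1}a^kb\lesssim1$ gives $|y|\le\gl^{-1/l+C\eta}$, and so
$|x|\le\gl^{-1/(kl)+C\eta}$. For small $\eta$ this rectangle has area $O(\gl^{-1/l-c})$.
By the size estimate and Lemma \ref{away}, $K-\one_\Delta K$ is negligible.

Next we show that sets of small measure in $x$ contribute little. Let $D\subset\Delta$ be a
measurable set whose vertical sections are intervals, and let $X\subset\rr$ be measurable. Then
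\begin{equation}\label{small}
\|\one_X(x)\one_DK\|^2\lesssim\gl^{-1/l}|X|^{1-k/l},
\end{equation}
with a constant independent of $D$ and $X$. This is a $TT^*$ argument of the kind used in
\cite{CCW} and \cite[\S4]{R}. We may assume that $X$ lies on one side of $0$. Put
\[
\phi(y)=\phi_{x,x'}(y)=S(x,y)-S(x',y).
\]
If $(x,y),(x',y)\in D$, the segment between these points lies in $\Delta$. Hence
\begin{equation}\label{phil}
|\phi^{(l)}(y)|\gtrsim|x^k-x'^k|\ge|x-x'|^k .
\end{equation}
The kernel of $TT^*$ is thus $O(\gl^{-1/l}|x-x'|^{-k/l})$, and Schur's test gives \eqref{small}.
In particular $L(e)<\infty$, by \eqref{lower}.

We now split the operator into an approximate direct sum. By \eqref{twoder} and the flatness of
$\D_x\D_y^{l-1}S(x,0)$, the zeros of $\D_x\D_y^{l-1}S$ in $\Delta\setminus\{0\}$ form a continuous
graph $y=\gamma(x)$ with $|\gamma(x)|\le|x|^k/2$. Fix $\eps>0$, and define on
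$X_\eps=\{\eps\le|x|\le\rho\}$ the continuous map
\[
\Psi(x)=\bigl(\gamma(x),\ \D_yS(x,\gamma(x)),\ \dots,\ \D_y^{l-1}S(x,\gamma(x))\bigr).
\]
The image of Lebesgue measure under $\Psi$ has finitely many atoms of mass at least $\eps$.
The rest of it can be split among finitely many Borel sets of mass at most $\eps$. By inner
regularity there are finitely many disjoint compact sets $C_i\subset\rr^l$ whose preimages
$X_i=\Psi^{-1}(C_i)$ have the following properties:

(1) they cover $[-\rho,\rho]$ up to a set of measure at most $3\eps$;

(2) for each $i$, either $|X_i|\le\eps$ or $C_i$ is a single point.

Let $c_0>0$ be a lower bound for the distances between the $C_i$, and let $\gs>0$ be small
depending on $\eps$ and $c_0$. Choose a finite union of rectangles $D\subset\Delta$ whose vertical
section over each $x\in X_\eps$ is an interval that contains $\{|y-\gamma(x)|\le\gs/2\}$ and lies in
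$\{|y-\gamma(x)|\le\gs\}$. On the rest of $\Delta$ over $X_\eps$ we have
$|\D_x\D_y^{l-1}S|\gtrsim1$. Admissible pairs there satisfy
$(ab)^{l-1}\le ab^{l-1}\lesssim\gl^{-1}$, so this part is negligible by Lemma \ref{away}.
Let $T_i$ have the kernel $\one_{X_i}(x)\one_DK$. By \eqref{small} and (1),
\begin{equation}\label{sum}
\cN(\gl)\le\gl^{1/(2l)}\Bigl\|\sum_iT_i\Bigr\|+C\eps^{(1-k/l)/2}+o(1),
\end{equation}
where $C$ does not depend on $\eps$.

Let $x\in X_i$ and $x'\in X_{i'}$ with $i\ne i'$. If the sections of $D$ over $x$ and $x'$ meet,
then $|\gamma(x)-\gamma(x')|\le2\gs$. Since $|\Psi(x)-\Psi(x')|\ge c_0$ and $\gs$ is small, some
$\phi^{(j)}$ with $1\le j\le l-1$ is bounded below by a multiple of $c_0$ on the common section.
Van der Corput's lemma, or integration by parts if $j=1$, gives
$\|T_iT_{i'}^*\|\lesssim\gl^{-1/(l-1)}$. The $X_i$ are disjoint, and so
\begin{equation}\label{orth}
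\Bigl\|\sum_iT_i\Bigr\|^2\le\max_i\|T_i\|^2+O(\gl^{-1/(l-1)}).
\end{equation}

If $|X_i|\le\eps$, we bound $T_i$ by \eqref{small}. Otherwise $\gamma$ equals a constant $y_0$ on
$X_i$, and $X_i$ lies in one of the sets $E$ in \eqref{III}. Let $x,x'\in X_i$ have the same sign.
Then $\phi^{(l-1)}(y_0)=0$. By \eqref{phil},
$|\phi^{(l-1)}(y)|\gtrsim|x-x'|^k|y-y_0|$ on the common section. For the part of $T_i$ where
$|y-y_0|>R\gl^{-1/l}$, the kernel of $TT^*$ at such $(x,x')$ is therefore at most
\[
C\gl^{-1/l}\min\bigl(|x-x'|^{-k/l},\ (R|x-x'|^k)^{-1/(l-1)}\bigr).
\]
The integral of this minimum over $|x-x'|\le1$ tends to $0$ as $R\to\infty$. Schur's test and
\eqref{core} give $\limsup\gl^{1/(2l)}\|T_i\|\le L(e)$.

By \eqref{sum} and \eqref{orth}, $\limsup\cN(\gl)\le L(e)+C\eps^{(1-k/l)/2}$. Letting $\eps\to0$
and using \eqref{lower}, we obtain Theorem \ref{main} in this case. The vertical edge is treated
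by passing to the adjoint.

\section{Asymptotics near a hyperbola}

It remains to consider a vertex $(d,d)=(k,k)$, $k\ge2$. Put $w(t)=(t,\gd-t)$. The line
$w(t)\cdot\gb=1$ passes through $(k,k)$. It supports $\GG$ for $t$ in an interval
$[t_1,t_2]\subset[0,\gd]$ with $t_1<t_2$, and for $t=t_i$ it contains an edge $e_i$. The edge $e_1$
is horizontal if $t_1=0$, and $e_2$ is vertical if $t_2=\gd$. Compact edges through $(k,k)$ are of
type (I). Since $S$ is not exceptional, we may assume that $S$ is divisible by $y^k$ on $Q$ if
$t_1=0$, and by $x^k$ if $t_2=\gd$.

\begin{Lem}\label{hyp}
If $\rho$ is small, all essential points lie in
\[
\Omega=\{|x|\le\gl^{-t_1+C\eta},\quad|y|\le\gl^{t_2-\gd+C\eta},\quad|xy|\le\gl^{-\gd+C\eta}\}.
\]
\end{Lem}

\begin{proof}
Let $(a,b)$ be admissible at $(x,y)$, with $ab>\gl^{-\gd-\eta}$. The derivative
$\D_x^k\D_y^kS$ gives $ab\lesssim\gl^{-\gd}$. If $e_1$ is compact, with other endpoint $(k',l')$,
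then $\gl a^{k'}b^{l'}\lesssim1$ and $t_1(k'-l')+l'\gd=1$. Hence $a\le\gl^{-t_1+C\eta}$, and this is
trivial if $t_1=0$. In the same way $b\le\gl^{t_2-\gd+C\eta}$, and so $a\ge\gl^{-t_2-C\eta}$.
It suffices to show that $|x|\le\gl^{C\eta}a$ and $|y|\le\gl^{C\eta}b$.

Let $G=\D_x^{k-1}\D_y^kS$. Admissibility gives $|G(x,y)|\le\gl^{k\eta}a$, and $|\D_xG|\gtrsim1$ on
$Q$. If $t_2=\gd$, then $G(0,y)=0$. Otherwise $G(0,y)=O(|y|^{\gs_2})$ with
$\gs_2=t_2/(\gd-t_2)$, because $(k-1,k+j)\in\GG$ implies $j\ge\gs_2$. This argument and the
symmetric one give
\[
|x|\lesssim\gl^{k\eta}a+|y|^{\gs_2},\qquad|y|\lesssim\gl^{k\eta}b+|x|^{\gs_1},
\]
where $\gs_1=(\gd-t_1)/t_1$, and the term with $\gs_i$ is absent if $e_i$ is unbounded. Substitute
the second inequality into the first. Since $\gs_1\gs_2>1$, the term $|x|^{\gs_1\gs_2}$ can be
absorbed for small $\rho$. Also $b^{\gs_2}\le\gl^{-t_2+C\eta}\le\gl^{C'\eta}a$. This proves the
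bound for $x$, and the bound for $y$ is symmetric.
\end{proof}

If $e_1$ is compact, put $S_1=S_{e_1}$ and $\chi_1=\chi(0,0)$. If it is horizontal, put
$S_1=y^k\D_y^kS(x,0)/k!$ and $\chi_1=\chi(x,0)$. Let $L_1=\|\chi_1e^{iS_1}\|$. Define $L_2$
symmetrically from $e_2$.

\begin{Lem}\label{strip}
Fix $\tau\in(t_1,t_2)$. Then
\[
\gl^{\gd/2}\|\one_{\{|y|\le\gl^{\tau-\gd}\}}K\|\to L_1,\qquad
\gl^{\gd/2}\|\one_{\{|x|\le\gl^{-\tau}\}}K\|\to L_2 .
\]
\end{Lem}

\begin{proof}
We prove the first assertion. Let $\Sigma=\{|y|\le\gl^{\tau-\gd}\}$. By Taylor's formula,
$|S-S_1|$ is at most a constant times a finite sum of monomials $|x|^{\gb_1}|y|^{\gb_2}$ with
$w(t_1)\cdot\gb>1$ and $w(\tau)\cdot\gb>1$. When $t_1=0$, we use here that $S-S_1$ is divisible by
$y^{k+1}$. Each point of $\Omega\cap\Sigma$ satisfies $|x|\le\gl^{-t+C\eta}$ and
$|y|\le\gl^{t-\gd}$ for some $t\in[t_1,\tau]$. Hence
\[
\gl|S-S_1|+|\chi-\chi_1|\lesssim\gl^{-c_0+C\eta}\quad\text{on }\Omega\cap\Sigma,
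\]
where $c_0>0$ does not depend on $\eta$. The area of $\Omega$ is $O(\gl^{-\gd+C\eta}\log\gl)$.
So for small $\eta$, the kernel $K-\chi_1e^{i\gl S_1}$ is negligible on $\Omega\cap\Sigma$.

Lemma \ref{hyp} applies also to $S_1$, which has the same $t_1$, has $t_2=\gd$, and is divisible by
$x^k$. By Lemma \ref{away}, both $K$ and $\chi_1e^{i\gl S_1}$ are negligible on
$\Sigma\setminus\Omega$. Finally, unitary dilations turn
$\gl^{\gd/2}\one_{Q\cap\Sigma}\chi_1e^{i\gl S_1}$ into the restriction of $\chi_1e^{iS_1}$ to
$|x|\le\rho\gl^{t_1}$, $|y|\le\gl^{\tau-t_1}$. Its norm tends to $L_1$.
\end{proof}

The numbers $L_i$ are finite by \eqref{known}. This is our only use of that estimate.
Lemma \ref{strip} gives $\liminf\cN(\gl)\ge\max(L_1,L_2)$.

For the upper bound, fix an integer $m$ and $m$ disjoint intervals of positive length in
$(t_1,t_2)$, all closed. Let $f(y)$ and $g(x)$ be unit vectors. For each of our intervals
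$[\tau,\tau']$, write $f=f_-+f_0+f_+$ by cutting at $|y|=\gl^{\tau-\gd}$ and $|y|=\gl^{\tau'-\gd}$.
Write $g=g_-+g_0+g_+$ by cutting at $|x|=\gl^{-\tau'}$ and $|x|=\gl^{-\tau}$. The minus sign marks
the part nearest to $0$. For one of the intervals, $\|f_0\|^2+\|g_0\|^2\le2/m$, and we use that one.

The term $(T_\gl f_-,g_-)$ is $o(\gl^{-\gd/2})$ by the size estimate. So is $(T_\gl f_+,g_+)$,
because the product of the two supports misses $\Omega$ when $\eta$ is small. The terms
$(T_\gl f_-,g_+)$ and $(T_\gl f_+,g_-)$ are controlled by Lemma \ref{strip}, and
$\|f_-\|\|g_+\|+\|f_+\|\|g_-\|\le1$. All these bounds are uniform in $f$ and $g$. Therefore
\[
\cN(\gl)\le\max(L_1,L_2)+Cm^{-1/2}\cN(\gl)+o(1),
\]
with an absolute constant $C$. Letting $m\to\infty$, we get $\cN(\gl)\to\max(L_1,L_2)$.

If $e_i$ is compact, then $L_i=L(e_i)$. If it is unbounded, then $L_i$ is one of the norms in
\eqref{III}, and \eqref{lower} gives $L_i\le L(e_i)\le\lim\cN(\gl)$. So the limit equals
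$\max(L(e_1),L(e_2))$. This completes the proof of Theorem \ref{main}.

\section{Exceptional phases}

Let $\phi$ be a real polynomial of degree $n\ge3$. Let $m(u)$ be either $1$ or
$|u|^{-1/2+i\tau}(\sgn u)^\nu$, where $\tau\in\rr$ and $\nu\in\{0,1\}$. For real polynomials $h$ of
degree less than $n$, put
\[
J(h)=\int_{-\infty}^\infty e^{i(\phi+h)}m\,du ,
\]
and assume that $J(0)\ne0$. Rotate the two half-lines by angles $\pm\pi/(2n)$ into sectors where
$e^{i\phi}$ decays. This shows that $J$ is smooth. It also defines
$\av f=J(0)^{-1}\int fe^{i\phi}m\,du$ for all polynomials $f$ and for $f=e^{ih}$, and it justifies
integration by parts.

\begin{Lem}\label{nomax}
Let $q$ be a real polynomial of degree $n$ with fewer than $n/2$ distinct real zeros. Assume that
\begin{equation}\label{ibp}
\av{qf}=i\av{Df}
\end{equation}
for all real polynomials $f$, where $D$ is a linear map of real polynomials that does not raise
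degrees, and $D1\ne0$. Then $|J(h)|>|J(0)|$ for some $h$.
\end{Lem}

\begin{proof}
Suppose not. Then $\Re\av{e^{ih}}\le1$ for all $h$. Write $\Lambda(f)=\Re\av f$. The first and
second variations at $h=0$ give
\[
\Im\av h=0,\qquad\Lambda(h^2)\ge0\qquad(\deg h<n).
\]
By \eqref{ibp}, $\Lambda(qh)=0$ for such $h$. So for $\deg f<2n$, the value $\Lambda(f)$ depends only
on $f$ modulo $q$. Thus $\Lambda(fg)$ defines a positive semidefinite form on $\rr[u]/(q)$, for which
multiplication by $u$ is symmetric. Apply the spectral theorem on the quotient by the null space.
It shows that, in degrees below $2n$, $\Lambda$ is given by a probability measure on the real zeros
of $q$.

Let $p$ be the monic polynomial with these zeros, each taken once. Its degree $s$ satisfies
$1\le s<n/2$. Put $v=u^{n-2s}$. Then $\Lambda(p^2)=\Lambda(pv)=\Lambda(p^4)=0$. The polynomial $p^2v$
has degree $n$, and $\Im\av q=D1\neq0$, so $\Im\av{p^2v}\ne0$. For $h=\eps p+t\eps^2v$ we find
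\[
\Re\av{e^{ih}}=1+\frac{\eps^3}6\Im\av{p^3}
+\frac{\eps^4}2\bigl(t\Im\av{p^2v}-t^2\Lambda(v^2)\bigr)+O(\eps^5).
\]
Choose $t$ so that the coefficient of $\eps^4$ is positive. Then choose a small $\eps$ whose sign
makes the cubic term nonnegative. We get $\Re\av{e^{ih}}>1$, a contradiction.
\end{proof}

Both parts of Theorem \ref{counter} follow one scheme. We fix $\chi$ and a phase $S_0$ with the given
Taylor series. We consider the phases $S_0+\psi$, where $\psi$ runs over an open subset $\cO$ of a
Fr\'echet space $\cF$ of real $\cin$ functions on $Q$ that vanish to infinite order on $x=0$.
Those that vanish near $x=0$ form a dense subspace $\cF_0$. Write $\cN_\psi$ for the corresponding
function $\cN$. We shall find numbers $A_1<A_2$ such that:

(i) $\limsup\cN_\psi(\gl)\le A_1$ for a dense set of $\psi\in\cO$;

(ii) for each $\psi\in\cF_0\cap\cO$ there are $\psi_\gl\to\psi$ with $\cN_{\psi_\gl}(\gl)>A_2$ for all
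large $\gl$.

For fixed $\gl$, $\cN_\psi(\gl)$ is continuous in $\psi$. So for each integer $j$, the set of $\psi$
with $\cN_\psi(\gl)<A_1+1/j$ for some $\gl>j$ is open and dense in $\cO$. So is the set of $\psi$ with
$\cN_\psi(\gl)>A_2$ for some $\gl>j$. By Baire's theorem, $\cN_\psi$ has no limit for a residual set
of $\psi$. Intersecting these residual sets over a sequence of cut-offs with shrinking supports
gives the theorem.

\begin{proof}[Proof of Theorem {\rm\ref{counter}(a)}]
As in Section 4, we may assume that $\gamma(x)=x$. Subtracting the flat function
$\sum_{j<N}F_j(x)(y-x)^j$ from $F$ gives a phase $S_0$ with
$\D_x\D_yS_0=U(x,y)(y-x)^N$. By rescaling $\gl$ and taking complex conjugates, we may assume that
$U(0,0)=1$. Let $\chi(0,0)=1$. Let $\cF$ consist of all real $\psi\in\cin(Q)$ that vanish to infinite
order on $x=0$. Let $\cO$ be a neighborhood of $0$ in which $\D_x^{N+1}\D_y(S_0+\psi)$ and
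$\D_x\D_y^{N+1}(S_0+\psi)$ have no zeros on $Q$.

Put $n=N+2\ge4$ and $A_1=\sup_{c\ge0}A(u^N+c)$. By Lemma \ref{A}, $A_1=|\int e^{i\phi}|$ for some
\[
\phi(u)=\frac{u^n}{n(n-1)}+\frac{cu^2}2+\xi u,\qquad c\ge0 .
\]
The function $\phi'$ is strictly increasing for even $n$ and strictly convex for odd $n$. So it has
at most one real zero in the first case and at most two in the second. Let $u_1$ be one of them, or
$0$ if there are none. Lemma \ref{nomax} applies with $m=1$, $q=(u-u_1)\phi'$ and
$Df=((u-u_1)f)'$. Hence there are a real polynomial $h$ of degree less than $n$ and a number $A_2$
with $A(u^N+h'')>A_2>A_1$.

To prove (i), take $\psi\in\cF_0\cap\cO$ and add $ty\int_0^xe^{-1/s^2}ds$ with small $t>0$. The new
mixed derivative is $F=\D_x\D_y(S_0+\psi)+te^{-1/x^2}$. Apply Sard's theorem to
$e^{1/x^2}\D_x\D_y(S_0+\psi)$ on $x\ne0$. For almost every $t$, the origin is the only common zero of
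$F$ and $\nabla F$ in $Q$. Since $n>3$, Lemma \ref{edge} shows that for small $\eta$ the essential
points tend to the origin. By Lemma \ref{away} we may therefore multiply $\chi$ by a cut-off that
equals $1$ near the origin and is supported in a smaller square on which $\psi=0$.

On that square $p_x=U(x,x)u^N+te^{-1/x^2}$. Condition \eqref{slow} holds with $\gs=1/4$. Indeed, if
$|x|\le r^{1/4}$, then $F_0(x)$ and $F_0(x')$ are smaller than any power of $r$. Otherwise
$F_0(x')/F_0(x)=1+O(r^{1/4})$. By Lemma \ref{A}, the points $x$ outside any fixed neighborhood of $0$
contribute $o(1)$ to the supremum in Proposition \ref{curve}. The same lemma then shows that the
upper limit of this supremum is at most $A_1$.

To prove (ii), take $x_0>0$ so small that $\psi=0$ near the line $x=x_0$ and
\[
|\chi(x_0,x_0)|\,A(p)>A_2,\qquad\text{where }p=U(x_0,x_0)u^N+h''.
\]
Let $\zeta(x)$ be smooth, equal to $1$ near $x_0$ and to $0$ near $0$. Put
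\[
\psi_\gl=\psi-\zeta(x)\gl^{-1}h(\gl^{1/n}(y-x)).
\]
Since $\deg h<n$, we have $\psi_\gl\to\psi$ in $\cF$. Dilate the square of side $R\gl^{-1/n}$
centered at $(x_0,x_0)$ by $\gl^{1/n}$. Up to unimodular factors in one variable, the kernel
converges uniformly there to $\chi(x_0,x_0)e^{-i\Phi(y-x)}$, where $\Phi''=p$. By the test used in
\eqref{fejer}, the norm of this kernel on the square exceeds $A_2$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{counter}(b)}]
Let $S_0=x^ky^k$. Let $\cO=\cF$ consist of the functions $\sum_{j=1}^{k-1}a_j(x)y^j$ with $a_j$ real
and flat at $0$. Take $\chi=\zeta(x)\zeta(y)$, where $0\le\zeta\le1$ and $\zeta=1$ near $0$.

For a real polynomial $P$ of degree $k$, the Mellin transform gives
\[
\|e^{iP(xy)}\|=\max_{\tau,\nu}\Bigl|\int_{-\infty}^\infty e^{iP(u)}|u|^{-1/2+i\tau}(\sgn u)^\nu\,du\Bigr|.
\]
Here the integral converges uniformly in $\tau$, by the second derivative test on unit intervals of
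the variable $\log|u|$. It therefore tends to $0$ as $|\tau|\to\infty$, and the maximum is attained.
Put $A_1=\|e^{ix^ky^k}\|$, and let $m$ be the maximizing weight for $\phi=u^k$. Integration by parts
gives \eqref{ibp} with $q=ku^k+\tau$ and $Df=uf'+f/2$.

Lemma \ref{nomax} applies unless $k=4$ and $q=4(u^4-c^2)$ with $c>0$. Its conclusion holds in that
case too. Otherwise the first paragraph of its proof gives $\av{u^2}=c$ and $\Lambda(p^2)=0$ for
$p=u^2-c$. Then \eqref{ibp} gives $\Im\av{p^3}=5c/8-3c/8>0$, so that $\Re\av{e^{i\eps p}}>1$ for
small $\eps>0$, a contradiction. Thus for every $k\ge3$ there are a number $A_2$ and a polynomial
$P=u^k+h$, with $\deg h<k$ and $h(0)=0$, such that $\|e^{iP(xy)}\|>A_2>A_1$.

Let $\psi\in\cF_0$, and choose $x_0>0$ such that $\psi=0$ and $\zeta(x)=1$ for $|x|\le x_0$.
The kernel $e^{iP(xy)}$ is invariant under $(x,y)\mapsto(sx,y/s)$. So its norm exceeds $A_2$ already
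on a set $X\times[-R,R]$, where $X$ is a compact subset of $\{0<|x|<x_0\}$. Let $\zeta_1$ be smooth,
equal to $1$ on $X$ and to $0$ near $0$. Then
$\psi_\gl=\psi+\zeta_1(x)\gl^{-1}h(\gl^{1/k}xy)$ tends to $\psi$. The corresponding kernel equals
$e^{iP(\gl^{1/k}xy)}$ for $x\in X$ and $|y|\le R\gl^{-1/k}$. This proves (ii).

To prove (i), add $tyg(x)$ to $\psi$, where $g$ is smooth, $g=0$ for $|x|\le x_0$, and $g'\ne0$ for
$|x|>x_0$. For $x\neq0$, the zeros of $\D_y^{k-2}F$ form a smooth graph $y=\gamma(x)$, which does not
depend on $t$ because $k\ge3$. Consider the compact set
\[
Z=\{x:\ x_0\le|x|\le\rho,\ F(x,\gamma(x))=0\}.
\]
For different $t$ these sets can meet only at $\pm x_0$. So $|Z|=0$ for all but countably many $t$.
For such a $t$, cover $Z$ by a finite union $Y$ of open intervals with $|Y|\le\eps$.

Where $|x|\ge x_0$ and $x\notin Y$, we have $|F|+|\D_y^{k-2}F|\gtrsim1$. Admissible pairs there satisfy
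$(ab)^{k-1}\lesssim\gl^{-1}$, so this part is negligible by Lemma \ref{away}. Where $|x|\ge x_0$ and
$x\in Y$, we have $|\D_x\D_y^kS|\gtrsim1$. The proof of \eqref{small} bounds the norm of this part by
$C\gl^{-1/(2k)}\eps^{(1-1/k)/2}$. Where $|x|\le x_0$, the phase is $x^ky^k$, and the norm is at most
$A_1\gl^{-1/(2k)}$. Letting $\eps\to0$ proves (i).
\end{proof}

\end{document}
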